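\documentclass[11pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rr}{\mathfrak r}
\newcommand{\pp}{\mathfrak p}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
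\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\WW}{\mathbb W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bU}{\mathbf U}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Freeness and characters of Weyl modules for current Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a basic classical Lie superalgebra with a triangular decomposition for which the local Weyl modules of $\g\otimes\kk[t]$ are finite dimensional. We determine exactly when the analogue of the Chari--Pressley conjecture holds: all global Weyl modules are free over their highest-weight algebras if and only if $\g$ is $\fsl(m|1)$, $\osp(1|2n)$ or $\osp(2|2n)$. For these superalgebras we compute the dimensions of all local Weyl modules and the characters of all graded ones, for every such decomposition. We do the same for every $\osp(M|2n)$ when the highest weight is supported on the symplectic part. We also realize Koornwinder polynomials at $t=0$ as characters of Weyl modules, and prove BGG reciprocity for $\osp(1|2n)\otimes\kk[t]$.
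\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra over an algebraically closed field $\kk$ of characteristic zero. Weyl modules, introduced in \cite{CP01}, are the universal integrable highest-weight modules of the current algebra $\g[t]=\g\otimes\kk[t]$. Chari and Pressley conjectured that the dimension of a local Weyl module depends only on its highest weight as a $\g$-module. Equivalently, global Weyl modules are free over their highest-weight algebras, and the Weyl functors of \cite{CFK10} are exact. The conjecture was proved in \cite{CP01} for $\fsl_2$, in \cite{CL06} for type $A$, in \cite{FoL07} for simply-laced types, and in \cite{Nao12} for the remaining ones. It underlies the relation with Macdonald polynomials and BGG reciprocity \cite{BCMa12, BBCKL14, CI15}.

Weyl modules for Lie superalgebras were defined by Calixto, Lemay and Savage \cite{CLS19}. Bagci, Calixto and Macedo \cite{BCM19} constructed the Weyl functors, and showed that, for basic classical $\g$, local Weyl modules are finite dimensional exactly when the triangular decomposition is not parabolic. Dimensions and characters were computed for $\osp(1|2)$ by Feigin and Makedonskyi \cite{FM17}, who related them to Macdonald polynomials (see also \cite{Kus18}), and for $\fsl(1|2)$ by Brito, Calixto and Macedo \cite{BrCM} (see also \cite{RS25}). In both cases the Chari--Pressley conjecture holds.

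In this paper we decide the conjecture for all basic classical Lie superalgebras and all non-parabolic triangular decompositions, and we compute the characters whenever it is true.

\subsection{Main results}

Let $\g$ be $\fsl(n|n)$, $n\ge2$, or a basic classical Lie superalgebra that is not a Lie algebra. Fix a non-parabolic triangular decomposition. In Section~\ref{S:prelim} we recall the global Weyl module $\WW(\lambda)$, its highest-weight algebra $\bA_\lambda$, the local Weyl modules $W(\psi)$, and the graded local Weyl module $W(\lambda)$. The first main result is Theorem~\ref{thm:class}.

\begin{thm*}
The following are equivalent.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item The dimension of a nonzero local Weyl module $W(\psi)$ depends only on $\psi|_\h$.
\item Every $\WW(\lambda)$ is a free $\bA_\lambda$-module.
\item Every Weyl functor is exact.
\item $\g$ is isomorphic to $\fsl(m|1)$, $\osp(1|2n)$ or $\osp(2|2n)$.
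\end{enumerate}
For any other $\g$, freeness fails for every sufficiently regular $\lambda$.
\end{thm*}

In case (d), the algebra $\rr=[\g_{\bar0},\g_{\bar0}]$ is $\fsl_m$ or $\fsp_{2n}$. Let $m_k$ be the coordinates of $\lambda$ in the fundamental weights of $\rr$. For $\fsl(m|1)$ and $\osp(2|2n)$, the triangular decomposition is determined by a node $p$ of the Dynkin diagram of $\rr$ (see Section~\ref{S:tri}). The second main result is Theorem~\ref{thm:free}.

\begin{thm*}
In case (d), $\bA_\lambda$ is a polynomial algebra, and every nonzero local Weyl module of highest weight $\lambda$ has dimension $\prod_k d_k^{m_k}$. For $\osp(1|2n)$ one has $d_k=\binom{2n+1}{k}$. Otherwise
\[
d_k=\sum_{j\le k}\nu_j\quad(k<p),\qquad d_p=\sum_j\nu_j,\qquad d_k=\sum_{j\ge k}\nu_j\quad(k>p),
\]
where $\nu_j=\binom mj$, $0\le j\le m$, for $\fsl(m|1)$, and $\nu_j=\binom{2n+1}{j}$, $0\le j\le n$, for $\osp(2|2n)$. The graded character of $W(\lambda)$ is given by the positive formula \eqref{eq:char}.
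\end{thm*}

Theorem~\ref{thm:free} also covers every $\osp(M|2n)$, for the distinguished decomposition and the weights that vanish on $\fso_M$. Finally, Theorems~\ref{thm:koorn} and~\ref{thm:bgg} give the following.

\begin{thm*}
The graded characters of the modules $W(\lambda)$ for $\osp(1|2n)$, and for $\osp(2|2n)$ with $p=n$, are Koornwinder polynomials at $t=0$. The category of graded $\osp(1|2n)[t]$-modules satisfies BGG reciprocity.
\end{thm*}

For the upper bounds we degenerate $\g$ until its odd part is abelian, and then apply the odd root currents one root at a time. Each step is a rank-one argument of the kind used in \cite{FM17, Kus18, BrCM}. The negative results come from comparing the growth of $W(\lambda)$ along lines of weights with the multiplicativity that (a) would force. We do not compute the characters of the non-free Weyl modules, and we do not treat the strange or Cartan type superalgebras.

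\section{Preliminaries}\label{S:prelim}

We write $xt^s$ for $x\otimes t^s$, and use the standard notation $(a;q)_m=\prod_{i<m}(1-aq^i)$ and $\qb mb$ for Gaussian binomial coefficients. Put
\[
E(z)=(-z;q)_\infty=\sum_{b\ge0}\frac{q^{\binom b2}z^b}{(q;q)_b}.
\]

Let $\g$ be as in the introduction (see \cite{Kac77, Mus12}). Let $\Delta$ be a set of simple roots, $\g=\n^-\oplus\h\oplus\n^+$ the corresponding decomposition, and $\bb=\h\oplus\n^+$. For $\fsl(n|n)$ and $\psl(n|n)$, roots are understood to be those of $\fgl(n|n)$. Thus root spaces are one-dimensional and $\Delta$ is a basis of the root lattice $Q$. Let $\Delta_0$ be the set of simple roots of $\g_{\bar0}$, with $\fsl_2$-triples $(x_\alpha,x_\alpha^-,h_\alpha)$. Let $X^+\subseteq\h^*$ be the set of highest weights of finite-dimensional irreducible $\g$-modules.

\begin{defn}[Weyl modules \cite{CLS19, BCM19}]
For $\lambda\in X^+$, the \emph{global Weyl module} $\WW(\lambda)$ is the $\g[t]$-module generated by a vector $w$ with defining relations
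\[
\n^+[t]w=0,\qquad hw=\lambda(h)w,\qquad (x_\alpha^-)^{\lambda(h_\alpha)+1}w=0\qquad(h\in\h,\ \alpha\in\Delta_0).
\]
The quotient $\bA_\lambda$ of $\bU(\h[t])$ by the annihilator of $w$ acts on the right by $(uw)a=uaw$. The \emph{Weyl functor} is $\WW(\lambda)\otimes_{\bA_\lambda}-$. For $\psi\in\h[t]^*$ extending $\lambda$, the \emph{local Weyl module} $W(\psi)$ is obtained by adding the relations $hw=\psi(h)w$, $h\in\h[t]$. We write $W(\lambda)$ for $W(\lambda\circ\ev_0)$, where $\ev_z$ is evaluation at $z$.
\end{defn}

These modules are $\g_{\bar0}$-integrable, and are universal among integrable modules generated by a highest-weight vector of the given weight. They are graded by $Q$, with $w$ in degree $0$. Moreover $\WW(\lambda)$, $W(\lambda)$ and $\bA_\lambda$ are graded by the degree in $t$, which the variable $q$ records in characters. The module $W(\psi)$ is nonzero exactly when $\psi$ is a character of $\bA_\lambda$, and then it is the fibre of $\WW(\lambda)$ at $\psi$.

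For $\rr=\fsl_m$ or $\fsp_{2n}$, let $\varpi_k$ be the fundamental weights and $V(\mu)$ the irreducible modules. Let $W_\rr(\mu)$ be the graded local Weyl module of $\rr[t]$, and $P_\mu$ its graded character. If $\mu=\sum_k m_k\varpi_k$, put $(q)_\mu=\prod_k(q;q)_{m_k}$. We use three results on Lie algebras.

\begin{enumerate}[label=(L\arabic*), leftmargin=*]
\item\label{L1} \cite{CP01} Let $v$ be a vector in an integrable $\fsl_2[t]$-module with $(xt^s)v=0$ for all $s$ and $hv=mv$. There is a monic polynomial $\pi(t)=\sum_{j=0}^m\pi_jt^j$, with $\pi_j\in\bU(\kk h[t])$ of degree $m-j$, such that $\sum_j(x^-t^{s+j})\pi_jv=0$ for all $s\ge0$. The $\pi_j$ generate $\bU(\kk h[t])$ modulo the annihilator of $v$. If $(ht^s)v=(z_1^s+\dots+z_m^s)v$ for all $s$, then $\pi(t)$ acts on $v$ as $\prod_i(t-z_i)$.
\item\label{L2} \cite{CL06, Nao12, Cha01} For $\rr=\fsl_m$ or $\fsp_{2n}$, one has $\dim W_\rr(\mu)=\prod_k(\dim V(\varpi_k))^{m_k}$.
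\item\label{L3} \cite{CI15} For $\rr=\fsp_{2n}$, with Weyl group $\mathcal W$, one has $\langle P_\lambda,P_\mu\rangle=\delta_{\lambda\mu}(q)_\lambda$, where $\langle f,g\rangle$ is the constant term of $|\mathcal W|^{-1}(q;q)_\infty^n\,fg\prod_\alpha(e^\alpha;q)_\infty$ and $\alpha$ runs over the roots of $\rr$.
\end{enumerate}

\section{Triangular decompositions}\label{S:tri}

The decomposition is \emph{non-parabolic} if $\bb$ and $\g_{\bar0}$ generate $\g$. This excludes only the distinguished decompositions in type I, and we assume it from now on.

\subsection{Redundant roots}

For a positive root $\beta$, let $\supp\beta\subseteq\Delta$ be the set of simple roots occurring in it. For $J\subseteq\Delta_0$, put $\supp J=\bigcup_{\alpha\in J}\supp\alpha$, and let $\pp_J$ be the subalgebra generated by $\bb$ and the $x_\alpha^-$, $\alpha\in J$.

\begin{lemma}\label{lem:par}
The subalgebra $\pp_J$ is the sum of $\bb$ and the root spaces $\g_{-\beta}$ with $\supp\beta\subseteq\supp J$. In particular, $\supp\Delta_0=\Delta$.
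\end{lemma}

\begin{proof}
This sum is a subalgebra containing $\pp_J$, and it is generated by $\bb$ and the $\g_{-\gamma}$, $\gamma\in\supp J$. It suffices to show that $\g_{-\beta}\subseteq\pp_J$ implies $\g_{-\gamma}\subseteq\pp_J$ for all $\gamma\in\supp\beta$. We use induction on the height of $\beta$. If $\beta$ is not simple, choose $\gamma\in\Delta$ with $[\g_\gamma,\g_{-\beta}]\neq0$. Then $\g_{\gamma-\beta}\subseteq\pp_J$, and the induction hypothesis applies to $\beta-\gamma$. The invariant form gives $([\g_{\beta-\gamma},\g_{-\beta}],\g_\gamma)=(\g_{\beta-\gamma},[\g_{-\beta},\g_\gamma])\ne0$. Hence $\g_{-\gamma}\subseteq\pp_J$ as well.
\end{proof}

We call $\alpha\in\Delta_0$ \emph{redundant} if $\supp(\Delta_0\setminus\{\alpha\})=\Delta$. Recall that a decomposition of $\fgl(m|n)$ is given by a word with $m$ letters $\varepsilon$ and $n$ letters $\delta$. Its positive roots are the differences ``earlier letter minus later letter''.

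\begin{prop}\label{prop:three}
At least one of the following holds.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item $\g$ is $\fsl(m|1)$, $\osp(1|2n)$ or $\osp(2|2n)$.
\item Some $\alpha\in\Delta_0$ is redundant.
\item $\g$ is $\fsl(m|n)$ or $\psl(n|n)$, with $m,n\ge2$, and the word is $\varepsilon^{m-1}\delta\varepsilon\delta^{n-1}$, up to exchanging the two parities.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (ii) fails. Then the support of each $\alpha\in\Delta_0$ contains a simple root that lies in the support of no other element of $\Delta_0$.

If $\g$ is of type II, then $|\Delta_0|=|\Delta|$, so these simple roots exhaust $\Delta$. Each support is then a singleton, and each simple root has a multiple that is an even root. So no simple root is isotropic, and $\g=\osp(1|2n)$.

It remains to treat type $A$. The elements of $\Delta$ are the gaps between adjacent letters. The supports of the elements of $\Delta_0$ are the intervals between consecutive letters of equal parity. Split the word into maximal runs of equal letters. There are at least three runs, since the decomposition is non-parabolic. A gap inside an interior run would be a redundant root, so interior runs have length one. If there were five runs, the interval from the second to the fourth would be redundant. So there are three runs, which gives (i), or four, which gives (iii).
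\end{proof}

\subsection{Two families}\label{ss:fam}

Let $\rr$ be $\fsl_m$ ($m\ge2$) or $\fsp_{2n}$, with simple roots $\alpha_i$, and put $h_i=h_{\alpha_i}$. Let $V$ be its natural module, with weight basis $e_1,e_2,\dots$ in decreasing order of weight. The weights are $\epsilon_1,\dots,\epsilon_m$, or $\epsilon_1,\dots,\epsilon_n,-\epsilon_n,\dots,-\epsilon_1$. We have $\varpi_k=\epsilon_1+\dots+\epsilon_k$; we also put $\varpi_0=0$, and $\varpi_m=0$ for $\fsl_m$. For $\mu\in\h^*$ we write $m_k=\mu(h_k)$. With $\nu_j$ as in the introduction,
\begin{equation}\label{eq:nu}
\nu_j=\dim V(\varpi_j)\ \text{ for }\fsl_m,\qquad \nu_j=\sum_{i\le j}\dim V(\varpi_i)\ \text{ for }\fsp_{2n}.
\end{equation}

\emph{Family I.} Here $\g$ is $\fsl(m|1)$ or $\osp(2|2n)$, and $\rr=[\g_{\bar0},\g_{\bar0}]$. We have $\g_{\bar1}=\g_{-1}\oplus\g_1$, with $\g_{-1}\cong V$ and $\g_1\cong V^*$. The space $\n^+\cap\g_{-1}$ is spanned by $e_1,\dots,e_p$ for some $0<p<\dim V$, and $\n^+\cap\g_1$ is its annihilator. For $\osp(2|2n)$ we may exchange $\g_1$ and $\g_{-1}$, and so assume $p\le n$. The numbers $d_k$ are those of the introduction.

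Let $\beta$ be the root of $e_p\in\g_{-1}$, and let $h_\beta$ span $[\g_\beta,\g_{-\beta}]$. As $\beta$ is nonzero on the center of $\g_{\bar0}$, we have $\h=(\h\cap\rr)\oplus\kk h_\beta$. Let $\omega_k\in\h^*$ extend $\varpi_k$ and vanish on $h_\beta$. Let $\zeta\in\h^*$ vanish on $\h\cap\rr$ and satisfy $\zeta(h_\beta)=1$.

The root $\alpha_p-\beta$ belongs to $e_{p+1}^*\in\g_1$, so it is positive. Apply $\g_{\alpha_p-\beta}$, and then $\g_\beta$, to the relation \ref{L1} for $\alpha_p$. This gives, in $\WW(\lambda)$,
\begin{equation}\label{eq:hbeta}
\sum_{j=0}^{m_p}(h_\beta t^{s+j})\,\pi_jw=0\qquad(s\ge0).
\end{equation}
Thus every $\lambda\in X^+$ has the form $\sum_km_k\omega_k+c\zeta$, with $c=0$ if $m_p=0$.

\emph{Family II.} Here $\g=\osp(M|2n)$ with $M\ge1$, $M\ne2$, and $\rr=\fsp_{2n}$. We have $\g_{\bar1}=V\otimes U$ with $U=\kk^M$. We take the distinguished decomposition, for which $\n^+_{\bar1}=\langle e_1,\dots,e_n\rangle\otimes U$. Let $\omega_k$ extend $\varpi_k$ by zero on $\h\cap\fso_M$. We only consider weights $\lambda=\sum_km_k\omega_k$, and we put
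\[
d_k=\sum_{j=0}^k\dim V(\varpi_j)\,\dim S^{k-j}U.
\]
For $M=1$, this covers all decompositions up to conjugacy and all weights, and $d_k=\binom{2n+1}k$.

\medskip
In both families $\g_{\bar1}$ is a sum of copies of $V$ and $V^*$. We order the summands as $\g_1,\g_{-1}$ in Family I, and as $V\otimes u_1,\dots,V\otimes u_M$ in Family II, where the $u_a$ form a weight basis of $U$. List the negative roots of each summand in decreasing order, and concatenate the lists. This gives roots $\beta_1,\dots,\beta_L$, with root vectors $y_1,\dots,y_L$. Put $Y_k=\n^+_{\bar1}+\langle y_1,\dots,y_k\rangle$. Since every summand meets $\n^+$, for each $k$ there is a unique node $i(k)$ such that
\begin{equation}\label{eq:chain}
y_k\in[x^-_{\alpha_{i(k)}},Y_{k-1}]+Y_{k-1};\qquad\text{moreover}\qquad[\n^+\cap\rr,\,y_k]\subseteq Y_{k-1}.
\end{equation}
Explicitly, $i(k)=i$ if $\beta_k$ restricts to $-\epsilon_i$, and $i(k)=i-1$ if it restricts to $\epsilon_i$. In both cases $y_k$ spans the bracket of $x^-_{\alpha_{i(k)}}$ with the preceding weight space of its summand.

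\section{Generalized Kac modules}\label{S:kac}

For $\lambda\in X^+$, the \emph{generalized Kac module} $K(\lambda)$ is the quotient of the Verma module by the submodule generated by the vectors $(x_\alpha^-)^{\lambda(h_\alpha)+1}w$, $\alpha\in\Delta_0$. It is the largest finite-dimensional $\g$-module of highest weight $\lambda$ \cite{CLS19, BCM19}. Evaluation at $0$ makes it a quotient of $W(\lambda)$.

\begin{lemma}\label{lem:semi}
Suppose that $\xi\in\h^*$ vanishes on all $h_\alpha$, $\alpha\in\Delta_0$, and that $\lambda+c\xi\in X^+$ for all $c\in\kk$. For $\gamma\in Q$, the function $c\mapsto\dim K(\lambda+c\xi)_\gamma$ attains its minimum at all but finitely many $c$.
\end{lemma}

\begin{proof}
Identify the Verma modules with $\bU(\n^-)$. In degree $\gamma$, the submodule of relations is spanned by vectors that depend polynomially on $c$.
\end{proof}

\begin{lemma}\label{lem:ideal}
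Let $I_k$ be the ideal of $\Lambda V$ generated by $V(\varpi_k)\subseteq\Lambda^kV$, so that $I_0=\Lambda V$. Then $\dim I_k\ge\sum_{j\ge k}\nu_j$.
\end{lemma}

\begin{proof}
For $\fsl_m$ this is clear. For $\fsp_{2n}$, let $\Omega\in\Lambda^2V$ be the invariant element. If $j+s\le n$, then $e_1\cdots e_j\Omega^s$ generates a copy of $V(\varpi_j)$, and the sum of these copies is direct. Each monomial of $e_1\cdots e_j\Omega^s$ is divisible by $e_1\cdots e_je_{i_1}\cdots e_{i_s}$ for some $j<i_1<\dots<i_s\le n$. So it lies in $I_k$ when $j+s\ge k$. Now use \eqref{eq:nu}.
\end{proof}

\begin{prop}\label{prop:fund}
In both families, $\omega_k\in X^+$ and $\dim K(\omega_k)\ge d_k$. In Family I, we also have $\omega_p+c\zeta\in X^+$ and $\dim K(\omega_p+c\zeta)\ge d_p$ for all $c\in\kk$.
\end{prop}

\begin{proof}
First consider Family II, or Family I with $k<p$. Write the natural module of $\g$ as $V\oplus U$, with $V$ even and $U$ odd; in Family I, $\dim U$ is $1$ or $2$. The vector $e_1\wedge\dots\wedge e_k$ in
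\[
\Lambda^k(V\oplus U)=\bigoplus_j\Lambda^jV\otimes S^{k-j}U
\]
is a highest-weight vector of weight $\omega_k$. For $u\in U$ and $i\le k$, some odd element of $\g$ sends $e_i$ to $u$, kills the other basis vectors of $V$, and maps $U$ into $V$. Applying such elements for $i=k,\dots,j+1$, we obtain any vector $e_1\wedge\dots\wedge e_j\otimes f$, $f\in S^{k-j}U$, up to terms of lower degree in $U$. Hence $\dim K(\omega_k)\ge\sum_{j\le k}\dim V(\varpi_j)\dim S^{k-j}U=d_k$.

Now consider Family I and the Kac module $\Lambda(\g_{-1})\otimes\kk_\chi$, induced from a character $\chi$ of $\g_{\bar0}$. Its highest weight with respect to $\bb$ is that of $e_1\cdots e_p\otimes1$. As $\chi$ varies, this weight runs over all $\omega_p+c\zeta$, so these lie in $X^+$. For generic $\chi$ the module is typical, hence irreducible \cite{Kac78}, of dimension $2^{\dim V}=d_p$. Lemma~\ref{lem:semi} gives the claim for all $c$.

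Finally let $k>p$. The action of $\g_1$ on this Kac module gives an $\rr$-map $V^*\otimes V(\varpi_k)\to\Lambda^{k-1}V$. The only common constituent of the two sides is $V(\varpi_{k-1})$, with multiplicity one in each. So the map is a multiple of contraction. The multiple is a non-constant affine function of $\chi$, so it vanishes for some $\chi$. For this $\chi$, the vector $e_1\cdots e_k\otimes1$ is killed by $\g_1$, by $\n^+\cap\rr$ and by $e_1,\dots,e_p$. It is therefore a highest-weight vector, and its weight is $\omega_k$ by \eqref{eq:hbeta}. The submodule it generates contains $I_k$, and Lemma~\ref{lem:ideal} applies.
\end{proof}

\section{Local Weyl modules}\label{S:local}

\subsection{General properties}

Here $\g$ is arbitrary. The next two results are versions of statements in \cite{CLS19, BCM19}. We prove them because we need uniform bounds, valid for all non-parabolic decompositions.

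\begin{lemma}\label{lem:ann}
There is a constant $C$, depending only on $\g$ and $\bb$, with the following property. Let $\psi=\sum_j\lambda_j\circ\ev_{z_j}$, with $\lambda_j\in X^+$ and the $z_j$ distinct. Put $f=\prod_j(t-z_j)$, and let $J\subseteq\Delta_0$. Then $\pp_J\otimes f^N\kk[t]$ kills the generator of $W(\psi)$ for $N=C(1+\max_{\alpha\in J}\psi(h_\alpha))$.
\end{lemma}

\begin{proof}
Let $\g^{(s)}$ be the set of $x\in\g$ such that $(x\otimes f^s\kk[t])w=0$. Then $[\g^{(s)},\g^{(s')}]\subseteq\g^{(s+s')}$ and $\bb\subseteq\g^{(1)}$. By \ref{L1}, $x_\alpha^-\in\g^{(\psi(h_\alpha))}$. Choose $C$ so that each $\pp_J$ is spanned by brackets of at most $C$ of its generators.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\lambda\in X^+$.
\begin{enumerate}[leftmargin=*]
\item\label{gen1} Let $J\subseteq\Delta_0$ satisfy $\supp J=\Delta$, and put $N=C(1+\max_{\alpha\in J}\lambda(h_\alpha))$. Then $\g\otimes t^N\kk[t]$ acts by zero on $W(\lambda)$, and
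\[
\dim W(\lambda)\le\bigl(2+2H(\lambda)\bigr)^{N\dim\g}.
\]
Here $H(\lambda)$ is the $\Delta_0$-height of $\lambda-w_0\lambda$, and $w_0$ is the longest element of the Weyl group.
\item\label{gen2} A homogeneous basis of $W(\lambda)$ lifts to a set of generators of $\WW(\lambda)$ over $\bA_\lambda$. Hence $\dim W(\psi)_\gamma\le\dim W(\lambda)_\gamma$ for all $\gamma\in Q$, whenever $\psi|_\h=\lambda$.
\item\label{gen3} For $\lambda_j\in X^+$ and distinct $z_j$, the module $W(\sum_j\lambda_j\circ\ev_{z_j})$ is the tensor product of the pull-backs of the $W(\lambda_j)$ along $t\mapsto t+z_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{gen1} By Lemmas~\ref{lem:par} and~\ref{lem:ann}, the ideal $\g\otimes t^N\kk[t]$ kills $w$, and so it kills $W(\lambda)$. Use a PBW basis of $\bU(\n^-\otimes\kk[t]/t^N)$ in which the even factors act first. Odd factors occur at most once. An even monomial of length greater than $H(\lambda)$ kills $w$, by integrability.

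\eqref{gen2} This is the graded Nakayama lemma.

\eqref{gen3} Call this module $W$. By Lemma~\ref{lem:ann}, it is a module for $\bigoplus_j\g\otimes\kk[t]/(t-z_j)^N$ with $N$ large, and it is finite dimensional by \eqref{gen2}. The $j$-th summand generates from $w$ a quotient of the pull-back of $W(\lambda_j)$. So $W$ is a quotient of the tensor product. Conversely, by the Chinese remainder theorem, the tensor product is generated by the product of the generators, and this vector satisfies the relations of $W$.
\end{proof}

\subsection{An upper bound}

We return to the two families. Let $\aaa=\rr\ltimes\g_{\bar1}$, where $\g_{\bar1}$ is now an \emph{abelian} odd ideal. We consider $\rr$-integrable $\aaa[t]$-modules graded by $\h^*\times\N$. For $\mu\in\h^*$ with $\rr$-dominant restriction, $P_\mu$ denotes the character of $W_\rr(\mu)$, graded so that its generator has weight $\mu$. Define linear operators on the span of the $P_\mu$ by
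\[
D_kP_\mu=(1-q^{m})P_{\mu+\beta_k},\qquad m=\mu(h_{i(k)}).
\]
Since $\beta_k(h_{i(k)})=-1$, and $\beta_k(h_i)\ge0$ for the other nodes, we have
\begin{equation}\label{eq:ED}
E(D_k)P_\mu=\sum_{b=0}^{m}q^{\binom b2}\qb mbP_{\mu+b\beta_k}=\sum_{S\subseteq\{0,\dots,m-1\}}q^{\sum_{s\in S}s}P_{\mu+|S|\beta_k}.
\end{equation}

\begin{prop}\label{prop:bound}
Let $0\le k\le L$. Let $\mathcal M$ be an $\aaa[t]$-module as above, generated by a vector $v$ of weight $\mu$ and degree $0$. Suppose that $v$ is killed by $(\n^+\cap\rr)[t]$, by $(\h\cap\rr)\otimes t\kk[t]$ and by $Y_k[t]$. Then $\mathcal M$ has a filtration by $\rr[t]$-modules whose subquotients are quotients of shifts of modules $W_\rr(\mu')$, and coefficientwise
\[
\ch\mathcal M\le E(D_L)\cdots E(D_{k+1})P_\mu.
\]
\end{prop}

\begin{proof}
We use descending induction on $k$. If $k=L$, then $\g_{\bar1}[t]$ acts by zero, and $\mathcal M$ is a quotient of $W_\rr(\mu)$.

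Let $k<L$, and put $y=y_{k+1}$, $i=i(k+1)$ and $m=\mu(h_i)$. By \ref{L1}, $(x_{\alpha_i}^-t^s)v=0$ for $s\ge m$. Since $Y_kv=0$, \eqref{eq:chain} gives $(yt^s)v=0$ for $s\ge m$. For $S\subseteq\{0,\dots,m-1\}$, put
\[
v_S=\prod_{s\in S}(yt^s)\,v.
\]
Odd currents anticommute, so $Y_k[t]$ kills each $v_S$. By \eqref{eq:chain}, so does $(\n^+\cap\rr)[t]$. Order the subsets by decreasing cardinality, and those of equal cardinality by decreasing sum. Then $y[t]$ and $(\h\cap\rr)\otimes t\kk[t]$ map $v_S$ into the span of the earlier vectors. The last vector is $v_\emptyset=v$.

The submodules generated by initial segments therefore filter $\mathcal M$. The subquotient indexed by $S$ is generated by the image of $v_S$, and satisfies the hypotheses with $k+1$ in place of $k$. Its generator has weight $\mu+|S|\beta_{k+1}$ and degree $\sum_{s\in S}s$. The result follows from \eqref{eq:ED}.
\end{proof}

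\begin{cor}\label{cor:bound}
In both families, $\ch W(\lambda)\le E(D_L)\cdots E(D_1)P_\lambda$. The coefficients of the right side add up to $\prod_kd_k^{m_k}$.
\end{cor}

\begin{proof}
We have $\bU(\g_{\bar0}[t])w=\bU(\rr[t])w$. In Family I this holds because the central currents act on $w$ by scalars. In Family II it holds because $\fso_M[t]w=0$, by \ref{L1}. Filter $W(\lambda)$ by the number of odd currents applied to this subspace. The bracket of two odd currents preserves the filtration. So the associated graded space is an $\aaa[t]$-module, and Proposition~\ref{prop:bound} applies to it with $k=0$.

To add up the coefficients, regard an $\rr$-dominant weight as a collection of columns, with $m_k$ columns of height $k$. At $q=1$, the operator $E(D_k)$ acts independently on each column of height $i(k)$. It either leaves the column unchanged, or changes its height by one: down if $\beta_k$ restricts to $-\epsilon_i$, and up if it restricts to $\epsilon_i$. By \ref{L2}, the total is a product over the columns of $\lambda$. It remains to follow one column of height $k$.

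In Family II, the sequence $-\epsilon_n,\dots,-\epsilon_1$ is run through $M$ times, and each run shortens the column by an arbitrary amount. So height $j$ is reached in $\dim S^{k-j}U$ ways, and the total is $d_k$.

In Family I, the roots $-\epsilon_p,\dots,-\epsilon_1$ of $\g_1$ come first. They shorten a column of height at most $p$ by an arbitrary amount. Next, the roots $\epsilon_{p+1},\epsilon_{p+2},\dots$ of $\g_{-1}$ lengthen a column of height at least $p$ by an arbitrary amount. At this stage we have reached, once each, the heights $j\le k$ if $k<p$, all heights if $k=p$, and the heights $j\ge k$ if $k>p$. For $\fsp_{2n}$, the roots $-\epsilon_n,\dots,-\epsilon_1$ of $\g_{-1}$ then shorten the column once more by an arbitrary amount. By \eqref{eq:nu}, height $j$ contributes $\nu_j$, and the total is $d_k$.
\end{proof}

\section{The structure of global Weyl modules}\label{S:global}

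\begin{thm}\label{thm:free}
Let $\g$ and $\lambda$ belong to Family I or Family II.
\begin{enumerate}[leftmargin=*]
\item $\bA_\lambda$ is a polynomial algebra. It has generators of degrees $1,\dots,m_k$ for each $k$, and, in Family I, further generators of degrees $1,\dots,m_p-1$.
\item $\WW(\lambda)$ is a free $\bA_\lambda$-module of rank $\prod_kd_k^{m_k}$.
\item The graded local Weyl module has character
\begin{equation}\label{eq:char}
\ch W(\lambda)=E(D_L)\cdots E(D_1)P_\lambda.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Put $d=\prod_kd_k^{m_k}$, and let $\pi^{(k)}(t)$ be the polynomial of \ref{L1} for $\alpha_k$. By \ref{L1} and \eqref{eq:hbeta}, $\bA_\lambda$ is generated by the non-leading coefficients of the $\pi^{(k)}$, together with the elements $h_\beta t^s$, $1\le s<m_p$, in Family I. These generators embed $\operatorname{Spec}\bA_\lambda$ as a closed subscheme of an affine space $\mathbb A$.

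Take a point of $\mathbb A$ at which $\prod_k\pi^{(k)}$ has distinct roots; such points form a dense open set. To each root $z$ of $\pi^{(k)}$ attach the weight $\lambda_z=\omega_k$, except that in Family I we put $\lambda_z=\omega_p+c_z\zeta$ when $k=p$. The $m_p$ scalars $c_z$ are the solution of the Vandermonde system
\[
\sum_zc_z=\lambda(h_\beta),\qquad\sum_zc_zz^s=\text{the value of }h_\beta t^s\text{ at the point}\quad(1\le s<m_p).
\]
Put $\psi=\sum_z\lambda_z\circ\ev_z$, so that $\psi|_\h=\lambda$. By Propositions~\ref{prop:gen}\eqref{gen3} and~\ref{prop:fund},
\[
\dim W(\psi)\ge\prod_z\dim K(\lambda_z)\ge d.
\]
In particular $\psi$ is a character of $\bA_\lambda$, and by construction it is the chosen point. Hence $\operatorname{Spec}\bA_\lambda=\mathbb A$, which proves (1).

By Corollary~\ref{cor:bound} and Proposition~\ref{prop:gen}\eqref{gen2}, there is a surjection $\bA_\lambda^d\to\WW(\lambda)$. The fibres of $\WW(\lambda)$ have dimension at least $d$ on a dense set of points. The coordinates of any element of the kernel vanish on this set, so the kernel is zero. This proves (2). It follows that $\dim W(\lambda)=d$, so equality holds in Corollary~\ref{cor:bound}.
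\end{proof}

\begin{cor}
In both families, $W(\lambda)$ has a filtration by graded local Weyl modules of $\rr[t]$, with multiplicities given by \eqref{eq:char}. It is isomorphic to the fusion product \cite{FL99} of the modules $K(\lambda_z)$ above, for any distinct points $z$ and any $c_z$ with $\sum_zc_z=\lambda(h_\beta)$.
\end{cor}

\begin{proof}
Equality in Corollary~\ref{cor:bound} forces each subquotient in Proposition~\ref{prop:bound} to be the whole module $W_\rr(\mu')$, up to shift. The fusion product is a quotient of $W(\lambda)$ of dimension at least $d$.
\end{proof}

\begin{ex}
For $\osp(1|2n)$, weights are partitions with at most $n$ parts, and \eqref{eq:char} reads
\[
\ch W(\lambda)=\sum_{\mu\subseteq\lambda}\ \prod_{i=1}^nq^{\binom{\lambda_i-\mu_i}2}\qb{\lambda_i-\mu_{i+1}}{\lambda_i-\mu_i}\,P_\mu .
\]
For $n=1$ we recover the dimension $3^{m_1}$ of \cite{FM17}. For $\fsl(2|1)$ we recover the dimension $4^{m_1}$ of \cite{BrCM}. For $\osp(2|4)$, the dimension is $16^{m_1}10^{m_2}$ if $p=1$, and $6^{m_1}16^{m_2}$ if $p=2$.
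\end{ex}

\section{Exactness of Weyl functors}\label{S:class}

We now let $\g$ be arbitrary again, with a non-parabolic triangular decomposition.

\begin{thm}\label{thm:class}
The following are equivalent.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item For each $\lambda\in X^+$, all nonzero $W(\psi)$ with $\psi|_\h=\lambda$ have the same dimension.
\item For each $\lambda\in X^+$, $\WW(\lambda)$ is a free $\bA_\lambda$-module.
\item For each $\lambda\in X^+$, the Weyl functor is exact.
\item $\g$ is isomorphic to $\fsl(m|1)$, $\osp(1|2n)$ or $\osp(2|2n)$.
\end{enumerate}
If (d) fails, there is $\lambda_0\in X^+$ such that, for all $\lambda\in\lambda_0+X^+$, the dimension in (a) is not constant and $\WW(\lambda)$ is not flat over $\bA_\lambda$.
\end{thm}

\begin{proof}
A finitely generated graded module over the connected graded algebra $\bA_\lambda$ is flat if and only if it is free. So (b) and (c) are equivalent, and they imply (a). Theorem~\ref{thm:free} shows that (d) implies (b).

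Put $d(\lambda)=\dim W(\lambda)$ and $\chi(\lambda)=\sum_{\gamma\in Q}\dim W(\lambda)_\gamma\,e^\gamma$. By Proposition~\ref{prop:gen}, $\chi(\lambda)\chi(\mu)$ is the character of a local Weyl module of highest weight $\lambda+\mu$, and $\chi(\lambda)\chi(\mu)\le\chi(\lambda+\mu)$.

Suppose that $d(\mu)d(\mu')<d(\mu+\mu')$ for some $\mu,\mu'\in X^+$. For every $\mu''\in X^+$, the module $\WW(\mu+\mu'+\mu'')$ then has fibres of the two different dimensions $d(\mu)d(\mu')d(\mu'')$ and $d(\mu+\mu')d(\mu'')$. So (a) fails, and the last assertion holds with $\lambda_0=\mu+\mu'$. It therefore suffices to show that
\begin{equation}\label{eq:mult}
\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)\qquad\text{for all }\lambda,\mu\in X^+
\end{equation}
is impossible in cases (ii) and (iii) of Proposition~\ref{prop:three}. Assume \eqref{eq:mult}.

\emph{Case (ii).} Let $\alpha_0$ be redundant. Choose $\omega\in\h^*$ with $\omega(h_\alpha)=\delta_{\alpha,\alpha_0}$ for $\alpha\in\Delta_0$. Let $\sigma$ be the sum of the positive odd roots, and put $\lambda_l=\sigma+l\omega$ for $l\in\N$. This is the highest weight of the $\g$-module induced from the irreducible $\g_{\bar0}$-module of highest weight $l\omega$. Hence $\lambda_l\in X^+$.

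By \eqref{eq:mult}, $d(\lambda_{l-1})d(\lambda_{l+1})=d(\lambda_l)^2$, so the sequence $d(\lambda_l)$ is geometric. It is unbounded, because $\lambda_l(h_{\alpha_0})\to\infty$. So it grows exponentially. Now apply Proposition~\ref{prop:gen}\eqref{gen1} with $J=\Delta_0\setminus\{\alpha_0\}$. The number $N$ does not depend on $l$, so $d(\lambda_l)$ is bounded by a polynomial in $l$. This is a contradiction.

\emph{Case (iii).} The word is $\varepsilon_1\cdots\varepsilon_{m-1}\,\delta_1\,\varepsilon_m\,\delta_2\cdots\delta_n$. Put $\xi=\varepsilon_1+\dots+\varepsilon_m$. For integers $a,b\ge1$, define
\[
\lambda(a,b)=a(\varepsilon_1+\dots+\varepsilon_{m-1})-b(\delta_2+\dots+\delta_n)+\frac{b(n-1)-a(m-1)}m\,\xi.
\]
This is linear in $(a,b)$. Its coordinates add up to zero, so it is also a weight for $\psl(n|n)$.

Let $\g_{-1}$ be the span of the root spaces of the $\delta_j-\varepsilon_i$. Its only positive root is $\delta_1-\varepsilon_m$. Hence the Kac module $\Lambda(\g_{-1})\otimes V(\mu)$ has highest weight $\mu+\delta_1-\varepsilon_m$ with respect to $\bb$. The weight $\mu=\lambda(a,b)-\delta_1+\varepsilon_m$ is $\g_{\bar0}$-dominant, so $\lambda(a,b)\in X^+$.

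For $\gamma\in Q$, let $|\gamma|$ be the sum of its $\delta$-coordinates. Put
\[
D(a,b)=\max\{|\gamma| : W(\lambda(a,b))_\gamma\neq0\}.
\]
By \eqref{eq:mult}, $D$ is additive. In particular,
\begin{equation}\label{eq:Dadd}
D(1,l)+D(l,1)=(l+1)D(1,1)\qquad(l\ge1).
\end{equation}

We first bound $D(1,1)$ from below. Work over $\fsl(m|n)$; when $m=n$, this does not change $K(\lambda(1,1))$. For the weight $\lambda(1,1)+c\xi$, the module $V(\mu)$ above is one-dimensional. For generic $c$, the Kac module is irreducible \cite{Kac78}, and hence a quotient of $K(\lambda(1,1)+c\xi)$. Its highest-weight vector lies in $\Lambda^1(\g_{-1})$, so $\Lambda^{mn}(\g_{-1})$ has a degree $\gamma$ with $|\gamma|=mn-1$. By Lemma~\ref{lem:semi}, this degree also occurs for $c=0$. Thus $D(1,1)\ge mn-1$.

Next we bound $D(1,l)$ from above. Through its $Q$-grading, $W(\lambda(1,l))$ is an integrable weight module for $\fgl_m\oplus\fgl_n$. The negative roots with positive $\delta_1$-coordinate are the $\delta_1-\varepsilon_i$, $i<m$. By Lemma~\ref{lem:par}, their root vectors lie in $\pp_J$, where $J$ is the set of simple roots of $\fsl_m$. We have $\lambda(1,l)(h_\alpha)\le1$ for $\alpha\in J$. By Lemma~\ref{lem:ann}, the currents of these root vectors kill $w$ in all degrees $\ge2C$.

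These currents are odd and anticommute. Letting them act first in a PBW basis, we see that every weight of $W(\lambda(1,l))$ has $\delta_1$-coordinate at most $2Cm$. By Weyl group invariance, the same bound holds for every $\delta_j$-coordinate. The $\delta$-coordinates of $\lambda(1,l)$ add up to $-(n-1)l$, so
\[
D(1,l)\le(n-1)l+2Cmn.
\]

The argument for $D(l,1)$ is symmetric. The negative roots with negative $\varepsilon_m$-coordinate are the $\delta_j-\varepsilon_m$, $j\ge2$, and they are controlled by the simple roots of $\fsl_n$. So every $\varepsilon_i$-coordinate of a weight of $W(\lambda(l,1))$ is at least the $\varepsilon_m$-coordinate of $\lambda(l,1)$ minus $2Cn$. Since the coordinates of an element of $Q$ add up to zero,
\[
D(l,1)\le(m-1)l+2Cmn.
\]
Letting $l\to\infty$ in \eqref{eq:Dadd} gives $mn-1\le m+n-2$, that is, $(m-1)(n-1)\le0$. This contradicts $m,n\ge2$.
\end{proof}

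The proof of case (ii) shows that $X^+$ contains $\sigma+\mu$ for every $\g_{\bar0}$-dominant integral $\mu$. Hence $\lambda_0+X^+$ contains all weights of $X^+$ that are far enough from the walls.

\section{Koornwinder polynomials and BGG reciprocity}\label{S:koorn}

In this section $\rr=\fsp_{2n}$ and $x_i=e^{\epsilon_i}$. The $P_\mu$ form a topological basis of $R=\mathbb Q[x_1^{\pm1},\dots,x_n^{\pm1}]^{\mathcal W}[[q]]$ over $\mathbb Q[[q]]$. For $1\le i\le n$, define operators on $R$ by
\[
X_iP_\mu=(1-q^{m_i})P_{\mu-\epsilon_i},\qquad Z_iP_\mu=(1-q^{m_{i-1}})P_{\mu+\epsilon_i},
\]
with the convention $q^{m_0}=0$. By \ref{L3}, $X_i$ and $Z_i$ are adjoint. One checks directly that $X_i$ commutes with $Z_j$ for $i\neq j$. For a formal variable $a$, put
\[
T(a)=E(aX_1)\cdots E(aX_n),\qquad T^*(a)=E(aZ_n)\cdots E(aZ_1),
\]
and let $\Theta(a)$ be multiplication by $\prod_iE(ax_i)E(ax_i^{-1})$. Factorizations like the next one are familiar for Baxter operators of $q$-Toda chains (compare \cite{SS18}). Here it follows from Proposition~\ref{prop:bound}.

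\begin{lemma}\label{lem:pieri}
We have $\Theta(a)=T(a)T^*(a)$.
\end{lemma}

\begin{proof}
Let $\aaa=\rr\ltimes V$, with $V$ odd and abelian, and let $a$ record the degree in $V$. The $\aaa[t]$-module $\Lambda(V[t])\otimes W_\rr(\lambda)$ has character $\Theta(a)P_\lambda$. Let $\mathcal M_N$ be its quotient by the relations $(e_1t^s)v=0$, $s\ge N$, where $v$ is the generator. The two modules agree in degrees less than $N$.

Run the proof of Proposition~\ref{prop:bound} with the vectors $e_1,\dots,e_{2n}$, using $N$ in place of $m$ in the first step. It gives
\begin{equation}\label{eq:MN}
\ch\mathcal M_N\le T(a)\,E(aZ_n)\cdots E(aZ_2)\sum_bq^{\binom b2}\qb Nb a^bP_{\lambda+b\epsilon_1}.
\end{equation}
Count as in Corollary~\ref{cor:bound}, with $m_0=N$ additional columns of height $0$. The coefficients on the right add up to $\prod_{k=0}^n\bigl(\sum_{j\ge k}\nu_j\bigr)^{m_k}$.

The ideal $I_k$ of Lemma~\ref{lem:ideal} is an $\aaa$-module generated by $e_1\cdots e_k$, and $e_1$ kills this vector if $k\ge1$. Take the tensor product of $m_k$ copies of $I_k$, for $0\le k\le n$, evaluated at distinct points. It is cyclic, and its associated graded module for the degree in $t$ satisfies the relations of $\mathcal M_N$. By Lemma~\ref{lem:ideal}, \eqref{eq:MN} is an equality. Now let $N\to\infty$.
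\end{proof}

\begin{lemma}\label{lem:comm}
We have $T(a)T(b)=T(b)T(a)$. Moreover $T^*(a)T(b)=T(b)\,\Phi\,T^*(a)$, where $\Phi P_\mu=(abq^{m_n};q)_\infty P_\mu$.
\end{lemma}

\begin{proof}
For $\osp(2|2n)$ with $p=n$, we may exchange $\g_1$ and $\g_{-1}$ in Theorem~\ref{thm:free}. This gives $T(y)T(y^{-1})=T(y^{-1})T(y)$, where $y$ records the weight of the center of $\g_{\bar0}$. The matrix entries of $T(a)T(b)$ are homogeneous in $(a,b)$, so the first identity follows.

Let $\phi_i$ multiply $P_\mu$ by $1/(ab;q)_{m_i}$, and put $\phi_0=1/(ab;q)_\infty$. We claim that
\begin{equation}\label{eq:local}
E(aZ_i)\,\phi_{i-1}\,E(bX_i)=E(bX_i)\,\phi_i\,E(aZ_i).
\end{equation}
Only the pair $(r,s)=(m_i,m_{i-1})$ matters, and we encode it as a monomial $u^rv^s$. The left side sends this monomial to
\[
\sum_jq^{\binom j2}\qb rjb^ju^{r-j}\,\frac{\prod_{k<s+j}(v+aq^ku)}{(ab;q)_{s+j}}
=\frac{\prod_{k<r}(u+bq^kv)\,\prod_{k<s}(v+aq^ku)}{(ab;q)_{r+s}}.
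\]
The equality is the $q$-Chu--Vandermonde sum \cite[(1.5.2)]{GR04}, with parameters $-aq^su/v$ and $abq^s$. The result is symmetric under $(u,r,a)\leftrightarrow(v,s,b)$, which proves \eqref{eq:local} for $i>1$. The case $i=1$ is the limit $s\to\infty$.

Apply \eqref{eq:local} for $i=1,\dots,n$ in turn, using that $X_i$ and $Z_j$ commute for $i\ne j$. This gives $\phi_0T^*(a)T(b)=T(b)\phi_nT^*(a)$, which is the second identity.
\end{proof}

Let $K_\lambda(a,b)$ be the Koornwinder polynomial \cite{Koo92} at $t=0$, with Askey--Wilson parameters $(-a,-b,0,0)$. These polynomials are monic, triangular for the dominance order, and orthogonal for the form $\langle f,\Theta(a)^{-1}\Theta(b)^{-1}g\rangle$ on $R[[a,b]]$. These properties determine them.

\begin{thm}\label{thm:koorn}
We have $K_\lambda(a,b)=T(a)T(b)P_\lambda$. Consequently,
\[
\ch W(\lambda)=K_\lambda(1,0)\quad\text{for }\osp(1|2n),\qquad
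\ch W(\lambda)=y^{\lambda(z)}K_\lambda(y,y^{-1})\quad\text{for }\osp(2|2n),\ p=n.
\]
Here $z$ is the central element of $\g_{\bar0}$ that acts by $\pm1$ on $\g_{\pm1}$, and $y$ records its eigenvalue.
\end{thm}

\begin{proof}
The polynomials $T(a)T(b)P_\lambda$ are monic and triangular. Put $B=T(a)T(b)$, an invertible operator on $R[[a,b]]$. By Lemmas~\ref{lem:pieri} and~\ref{lem:comm}, $\Theta(a)\Theta(b)=B\Phi B^*$. Therefore
\[
\langle BP_\lambda,\Theta(a)^{-1}\Theta(b)^{-1}BP_\mu\rangle=\langle P_\lambda,\Phi^{-1}P_\mu\rangle,
\]
which vanishes for $\lambda\ne\mu$ by \ref{L3}. The two character formulas are now instances of \eqref{eq:char}.
\end{proof}

Finally let $\g=\osp(1|2n)$. We consider graded $\g[t]$-modules with finite-dimensional graded pieces, in which the parity of a weight vector is the sum of the coordinates of its weight. Finite-dimensional $\g$-modules are semisimple and self-dual. For such a module $F$, the module $\mathbb P(F)=\bU(\g[t])\otimes_{\bU(\g)}F$ is projective. Put
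\[
[W(\lambda):F]_q=\sum_sq^s\dim\Hom_\g(F,W(\lambda)[s]),
\]
where $W(\lambda)[s]$ is the piece of degree $s$.

\begin{thm}[BGG reciprocity]\label{thm:bgg}
The module $\mathbb P(F)$ has a separated decreasing filtration whose subquotients are direct sums of shifted global Weyl modules. The graded multiplicity of $\WW(\lambda)$ is $[W(\lambda):F]_q$.
\end{thm}

\begin{proof}
We reduce to a character identity, following \cite{BCMa12, BBCKL14}. Enumerate $X^+=\{\lambda_1,\lambda_2,\dots\}$ so that $\lambda_i<\lambda_j$ implies $i<j$. Let $\mathbb P^j$ be the submodule of $\mathbb P=\mathbb P(F)$ generated by the weight spaces $\mathbb P_{\lambda_i}$, $i\ge j$. Then $\mathbb P^1=\mathbb P$. The filtration is separated, because graded pieces are finite dimensional.

Put $\lambda=\lambda_j$ and $\mathcal M=\mathbb P/\mathbb P^{j+1}$. No weight of $\mathcal M$ is greater than $\lambda$. Hence $\mathbb P^j/\mathbb P^{j+1}$ is a quotient of a sum of shifts of $\WW(\lambda)$, one for each element of a homogeneous basis of $\mathcal M_\lambda/(\h\otimes t\kk[t])\mathcal M_\lambda$. Since $-1\in\mathcal W$, the universal property of $W(\lambda)$ identifies the graded dual of this space with
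\[
\Hom_{\g[t]}(W(\lambda),\mathcal M^*)=\Hom_{\g[t]}(\mathcal M,W(\lambda)^*)=\Hom_{\g[t]}(\mathbb P,W(\lambda)^*)=\Hom_\g(F,W(\lambda)^*).
\]
Therefore
\begin{equation}\label{eq:ineq}
\ch\mathbb P(F)\le\sum_\lambda[W(\lambda):F]_q\,\ch\WW(\lambda),
\end{equation}
and the theorem holds for $F$ if this is an equality. Both sides are additive in $F$. Every irreducible $F$ is a summand of a module induced from an $\rr$-module $V(\mu)$, so we may assume that $F$ is this induced module.

Let $f$ be the character of $S(\rr\otimes t\kk[t])\otimes V(\mu)$, so that $\ch\mathbb P(F)=\Theta(1)f$. By the Weyl integration formula, $\langle f,g\rangle$ is the multiplicity of $V(\mu)$ in $g$. Hence $[W(\lambda):F]_q=\langle f,T(1)P_\lambda\rangle$. In each degree in $q$, the identity of Lemma~\ref{lem:pieri} is polynomial in $a$, so we may set $a=1$. Together with \ref{L3}, it gives
\[
\Theta(1)f=T(1)\sum_\lambda\frac{\langle T^*(1)f,P_\lambda\rangle}{(q)_\lambda}P_\lambda=\sum_\lambda[W(\lambda):F]_q\,\frac{T(1)P_\lambda}{(q)_\lambda}.
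\]
By Theorem~\ref{thm:free}, $T(1)P_\lambda/(q)_\lambda=\ch\WW(\lambda)$. Thus \eqref{eq:ineq} is an equality.
\end{proof}

\end{document}
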